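\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\d{{\partial}}
\def\e{\varepsilon}
\def\U{{\mathcal U}^\e}
\def\V{{\tt V}^\e}
\def\F{{\mathcal F}}
\def\Ho{{\mathcal H}}
\def\O{{\mathcal O}}
\def\Tend#1#2{\mathop{\longrightarrow}\limits_{#1\rightarrow#2}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Semi-classical Hartree equation without matching]{Semi-classical
limit of the Hartree equation with harmonic potential: a proof without
matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a harmonic potential, solutions of the semi-classical Hartree equation
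focus periodically in time. Carles, Mauser and Stimming showed that,
depending on its size, the nonlinearity is negligible, or creates a slowly
varying phase, or acts at each focus through a scattering operator. We give
one short proof of the three results. A lens transform which stays regular
at the focuses removes the small parameter from everything except a scalar
coefficient in front of the nonlinearity. The asymptotics then follow from
a single stability estimate, with no boundary layer and no matching. We also
obtain a logarithmic error bound which these authors expected, and we
correct two formulas for the profile at the focus.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Hartree equation is the mean field model for quantum particles with a
pair interaction. With a harmonic trap and a scaled Planck constant
$\e\in\,]0,1]$, it reads
\begin{equation}\label{eq:u}
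i\e\d_t u^\e+\frac{\e^2}{2}\Delta u^\e=\frac{|x|^2}{2}u^\e+\e^\alpha N(u^\e)
\quad;\quad u^\e_{\mid t=0}=f\,,
\end{equation}
where $N(u)=(|x|^{-\gamma}\ast|u|^2)u$ and $x\in\R^n$. We assume throughout
that $n\geq2$, $0<\gamma<\min(4,n)$, and that $f$ belongs to
\[
\Sigma=\left\{\phi\ ;\ \|\phi\|_\Sigma:=\|\phi\|_{L^2}+\|x\phi\|_{L^2}
+\|\nabla\phi\|_{L^2}<\infty\right\}.
\]
As $\e\to0$, the solution concentrates at the origin at the times
$t_k=\pi/2+k\pi$. The exponent $\alpha=1$ is critical between these times,
and $\alpha=\gamma$ is critical near them.

Carles, Mauser and Stimming \cite{CMS} described the limit in three cases:
$\alpha>\gamma=1$, $\alpha=1>\gamma$, and $\alpha=\gamma>1$. Their method
comes from \cite{Ca00,Ca03}. Time is cut into a layer
$|t-t_k|\leq\Lambda\e$ and its complement, and different estimates are used
in the two regions. Each case has its own bootstrap argument. The second
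case also needs an approximation by smoother data. The third one needs
$\e$-dependent Strichartz estimates, and the matching of an inner and an
outer approximation as $\e\to0$, then $\Lambda\to\infty$; for this step and
for the layer itself, \cite{CMS} refers to \cite{Ca03}. We know of no other
proof of these results.

We show that the layers can be avoided altogether. The ellipse
$\cos t+i\e\sin t=\rho e^{i\theta}$ does not pass through the origin. Taking
$\rho$ as the unit of length and $\theta$ as the time, we transform
\eqref{eq:u}, exactly and for all times, into
\begin{equation}\label{eq:v}
i\d_\theta v=\Ho v+\kappa(\theta)N(v)\quad;\quad v_{\mid\theta=0}=f\,,
\qquad \Ho=\tfrac12\left(-\Delta+|x|^2\right),
\end{equation}
with the coefficient
\begin{equation}\label{eq:kappa}
\kappa=\kappa^\e(\theta):=\e^{\alpha-\gamma}
\left(\sin^2\theta+\e^2\cos^2\theta\right)^{\frac\gamma2-1}.
\end{equation}
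The three cases are three behaviors of this function:

\medskip
\begin{center}
\begin{tabular}{l|l|l}
 & the coefficient $\kappa^\e$ & nonlinear effect\\
\hline
$\alpha>\max(1,\gamma)$ & tends to $0$ in mean & none\\
$\alpha=1>\gamma$ & concentrates, with bounded mass & phase shift\\
$\alpha=\gamma>1$ & tends to $|\sin\theta|^{\gamma-2}$ & scattering operator
\end{tabular}
\end{center}
\medskip

Section~\ref{sec:cauchy} contains the change of unknown and a stability
estimate for \eqref{eq:v}. In each of Sections~\ref{sec:small},
\ref{sec:phase} and~\ref{sec:scatt}, we apply this estimate to one
approximate solution, and obtain Propositions~3.1, 4.1 and~5.2 of
\cite{CMS} respectively, with the same norms and no further assumption.
Two formulas of \cite{CMS} at the focal times cannot hold as printed. We
prove their corrected forms, and explain the corrections in
Section~\ref{sec:disc}.

The tools are not new. The lens transform goes back to Niederer \cite{Ni};
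see \cite{Ca02} for nonlinear equations. Its version with a general scale
$\rho(t)$, Lemma~\ref{lem:lens} below, is well known \cite{CD,PTK,Ca11}.
Cazenave and Weissler \cite{CW} treated scattering as a Cauchy problem with
a time-dependent coupling. Tao \cite{Tao} pointed out, for power
nonlinearities, that the lens transformed equation can be continued past
the times corresponding to $t=\pm\infty$, and that its flow then iterates
the scattering operator (see also \cite{Ca09,CM}); Lemma~\ref{lem:S} is the
Hartree version of this fact. The work closest in spirit to ours is that of
Carles and Lannes \cite{CL}, who deduce the crossing of one focus from a
rescaling and well-posedness. Their linear operator has constant
coefficients, which excludes the trap and refocusing. What we add is the
choice of $\rho$ above, and the observation that one bound on $\kappa^\e$
then controls all three limits, uniformly through the focuses.

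Besides Sobolev embeddings and elementary facts on the harmonic oscillator,
we quote the homogeneous Strichartz estimate, needed only if $\gamma\geq2$,
and the classical existence of the scattering operator for large data,
which is needed to state the third result.

\begin{nota}
We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of $\e$. The
Fourier transform
$\F\phi(\xi)=\widehat\phi(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}\phi(x)dx$
is an isometry of $\Sigma$. The three groups
\[
\U(t)=e^{-i\frac{t}{2\e}(-\e^2\Delta+|x|^2)}\,,\qquad
R(\theta)=e^{-i\theta\Ho}\,,\qquad {\tt U}(s)=e^{i\frac s2\Delta}
\]
are strongly continuous on $\Sigma$. Errors are measured, as in
\cite{CMS}, by
\begin{equation}\label{eq:norm}
\|\phi\|_{\e,t}:=\|\phi\|_{L^2}+\|J^\e(t)\phi\|_{L^2}+\|H^\e(t)\phi\|_{L^2}
=\|\U(-t)\phi\|_\Sigma\,,
\end{equation}
where $J^\e$ and $H^\e$ are the Heisenberg observables
\begin{equation}\label{eq:JH}
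\begin{aligned}
J^\e(t)&=\U(t)(-i\nabla)\U(-t)=\frac x\e\sin t-i\cos t\,\nabla\,,\\
H^\e(t)&=\U(t)\,x\,\U(-t)=x\cos t+i\e\sin t\,\nabla\,.
\end{aligned}
\end{equation}
Thus $\|\phi\|_{\e,t_k}=\|\phi\|_{L^2}+\|\frac x\e\phi\|_{L^2}
+\|\e\nabla\phi\|_{L^2}$. The WKB wave with amplitude $\phi$ is
\[
\V(t)\phi(x)=\frac{e^{-ink\frac\pi2}}{|\cos t|^{n/2}}\,
\phi\left(\frac{x}{\cos t}\right)e^{-i\frac{|x|^2}{2\e}\tan t}\,,
\qquad |t-k\pi|<\frac\pi2\,.
\]
\end{nota}

\section{Reduction to a regular Cauchy problem}\label{sec:cauchy}

\subsection{The change of unknown}

\begin{lem}\label{lem:lens}
Let $\omega,\Omega\in\{0,1\}$, and let $\rho>0$ and $\theta$ satisfy, on an
interval containing $0$,
\[
\ddot\rho+\omega\rho=\Omega\,\e^2\rho^{-3}\,,\quad\dot\theta=\e\rho^{-2}
\quad;\quad\rho(0)=1\,,\quad\dot\rho(0)=\theta(0)=0\,.
\]
Set $L(t)\phi(x)=\rho^{-n/2}e^{i\dot\rho|x|^2/(2\e\rho)}\phi(x/\rho)$. If
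$u(t)=L(t)v(\theta(t))$, then $u(0)=v(0)$, $N(u)=\rho^{-\gamma}LN(v)$, and
\[
\Big(i\d_t+\frac\e2\Delta-\omega\frac{|x|^2}{2\e}\Big)u
=\frac{\e}{\rho^2}\,L\Big(i\d_\theta+\frac12\Delta-\Omega\frac{|x|^2}{2}\Big)v\,.
\]
\end{lem}

\begin{proof}
We have $L(0)=\mathrm{Id}$, and the formula for $N(u)$ follows from the
homogeneity of $|x|^{-\gamma}$. With $b=\dot\rho/(\e\rho)$, the chain rule
gives
\begin{align*}
L^{-1}(i\d_t)L&=i\d_t-i\e b\Big(x\cdot\nabla+\frac n2\Big)
-\frac{\dot b\rho^2}{2}|x|^2\,,\\
L^{-1}\Big(\frac\e2\Delta\Big)L&=\frac{\e}{2\rho^2}\Delta
+i\e b\Big(x\cdot\nabla+\frac n2\Big)-\frac{\e b^2\rho^2}{2}|x|^2\,.
\end{align*}
Add these, and use $L^{-1}|x|^2L=\rho^2|x|^2$ and
$\dot b+\e b^2=\ddot\rho/(\e\rho)$. The total coefficient of $|x|^2$ is
$-\rho(\ddot\rho+\omega\rho)/(2\e)=-\Omega\e/(2\rho^2)$.
\end{proof}

Define smooth functions $\rho^\e>0$ and $\theta^\e$ on $\R$ by
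\[
z(t):=\cos t+i\e\sin t=\rho^\e(t)e^{i\theta^\e(t)}\,,\qquad\theta^\e(0)=0\,.
\]
From $\operatorname{Im}(\bar z\dot z)=\e$ and $\ddot z+z=0$, we get
$\rho^2\dot\theta=\e$ and $\ddot\rho+\rho=\rho\dot\theta^2$. So
Lemma~\ref{lem:lens} applies on all of $\R$, with $\omega=\Omega=1$. Call
$L^\e$ the corresponding operator, and write
$u^\e(t)=L^\e(t)v^\e(\theta^\e(t))$. Then $u^\e$ solves \eqref{eq:u} if and
only if $v^\e$ solves \eqref{eq:v} with $\kappa=\kappa^\e$, where
\begin{equation}\label{eq:measure}
\kappa^\e(\theta)\,d\theta=\e^{\alpha-1}\rho^\e(t)^{-\gamma}\,dt\,,
\qquad\theta=\theta^\e(t)\,.
\end{equation}
This is \eqref{eq:kappa}, because
$(\e/\rho^\e)^2=\sin^2\theta+\e^2\cos^2\theta$. For the linear equation, the
lemma says that $\U(t)=L^\e(t)R(\theta^\e(t))$. Hence $u^\e$ and $v^\e$ have
the same \emph{profile}:
\begin{equation}\label{eq:profile}
a^\e(t):=\U(-t)u^\e(t)=R(-\theta)v^\e(\theta)\,,\qquad\theta=\theta^\e(t)\,.
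\end{equation}
The increasing map $\theta^\e$ fixes the multiples of $\pi/2$, and
\begin{equation}\label{eq:theta}
\rho^\e(t)\geq\max(|\cos t|,\e)\quad;\quad
\theta^\e(t)=k\pi+\arctan(\e\tan t)\ \text{ if }|t-k\pi|<\frac\pi2\,.
\end{equation}
We always work on $[0,T]$ with $T$ a multiple of $\pi$, which is no
restriction. Then $t$ and $\theta$ range over the same interval.

Two linear identities convert a limit for $a^\e$ into asymptotics for
$u^\e$. Expansion in Hermite functions gives $R(\pi/2)=e^{-in\pi/4}\F$.
Thus $R(k\pi)\phi(x)=e^{-ink\pi/2}\phi((-1)^kx)$, and \emph{$R(k\pi)$
commutes with $N$}. Since $\rho^\e(t_k)=\e$ and $\dot\rho^\e(t_k)=0$,
\begin{equation}\label{eq:focus}
\U(t_k)\phi(x)=\frac{e^{-in(2k+1)\frac\pi4}}{\e^{n/2}}\,
\widehat\phi\left((-1)^k\frac x\e\right).
\end{equation}
Next, Lemma~\ref{lem:lens} with $\omega=1$, $\Omega=0$, $\rho=\cos t$ gives
$\U(t)=\V(t){\tt U}(\e\tan t)$ for $|t|<\pi/2$. Multiplying on the left by
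$\U(k\pi)=R(k\pi)$, we extend this to all $t$ with $\cos t\neq0$. By
\eqref{eq:norm},
\begin{equation}\label{eq:wkb}
\|u^\e(t)-\V(t)\phi\|_{\e,t}=\|a^\e(t)-{\tt U}(-\e\tan t)\phi\|_\Sigma\,.
\end{equation}
Here ${\tt U}(-\e\tan t)\phi\to\phi$ in $\Sigma$ as $\e\to0$, uniformly for
$\tan t$ bounded and $\phi$ in a compact subset of $\Sigma$.

\subsection{A stability estimate}
There is no $\e$ in this paragraph. Let
\[
[\phi]:=\left\||x|^{-\gamma}\ast|\phi|^2\right\|_{L^\infty}^{1/2}\,,\qquad
\delta(m):=n\Big(\frac12-\frac1m\Big).
\]
Splitting the kernel at $|x|=1$ and using H\"older's inequality, we find
$[\phi]\lesssim\|\phi\|_{L^2}+\|\phi\|_{L^m}$ whenever $\delta(m)>\gamma/2$.
If $\gamma<2$, choose such an $m$ with $\delta(m)<1$, and set $r=2$. If
$\gamma\geq2$, choose it with $\delta(m)<\min(2,n/2)$, and define $r$ by
$\delta(r)=\delta(m)-1$. In both cases $0\leq\delta(r)<1$, and Sobolev's
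inequality gives
\begin{equation}\label{eq:hardy}
[\phi]\lesssim\|\phi\|_{L^2}+\|\nabla\phi\|_{L^r}\,.
\end{equation}

\begin{defin}
Let $2/q=\delta(r)$ and $1/p=1-2/q$, so that $1\leq p<\infty$. For a compact
interval $I$, let
\[
X(I)=\left\{v\in C(I;\Sigma)\ ;\ v,\ xv,\ \nabla v\in L^q(I;L^r)\right\},
\]
with the sum of the four norms. \emph{If $\gamma<2$, then simply $p=1$ and
$X(I)=C(I;\Sigma)$.} Solutions are understood to lie in $X(I)$ for every
compact subinterval $I$ of their interval of definition.
\end{defin}

The transforms of Lemma~\ref{lem:lens} preserve this class, which contains
the solutions considered in \cite{CMS}. For $\theta_0\in I\subset[0,T]$, we
have, with $C_T\geq1$,
\begin{equation}\label{eq:lin}
\|v\|_{X(I)}\leq C_T\left(\|v(\theta_0)\|_\Sigma
+\|(i\d_\theta-\Ho)v\|_{L^1(I;\Sigma)}\right).
\end{equation}
By Duhamel's formula and Minkowski's inequality, it suffices to check this
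for $v=R(\theta-\theta_0)\phi$. That is clear if $\gamma<2$. If
$\gamma\geq2$, combine \eqref{eq:JH} for $\e=1$ with the Strichartz estimate
$\|R(\cdot)\phi\|_{L^q([-T,T];L^r)}\leq C(T)\|\phi\|_{L^2}$, which holds for
$0\leq 2/q=\delta(r)<1$ (see \cite[\S9.2]{Caz}).

\begin{lem}\label{lem:N}
For $I\subset[0,T]$, with $C$ depending on $T$ but not on $I$,
\[
\left\|\kappa\,(N(v)-N(w))\right\|_{L^1(I;\Sigma)}\leq
C\|\kappa\|_{L^p(I)}\left(\|v\|_{X(I)}+\|w\|_{X(I)}\right)^2\|v-w\|_{X(I)}\,.
\]
If $\gamma<2$, the map $N:\Sigma\to\Sigma$ is Lipschitz on bounded sets.
\end{lem}

\begin{proof}
Let $G=\big(|x|^{-\gamma}\ast(\phi_1\overline{\phi_2})\big)\phi_3$. The
Cauchy--Schwarz inequality in the convolution gives
\[
\|G\|_{L^2}^2\leq[\phi_1]^2\iint
\frac{|\phi_2(y)|^2|\phi_3(x)|^2}{|x-y|^\gamma}\,dx\,dy\,.
\]
We may integrate first in either variable, and we may exchange $\phi_1$ and
$\phi_2$. Hence $\|G\|_{L^2}\leq\|\phi_j\|_{L^2}\prod_{l\neq j}[\phi_l]$ for
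\emph{each} $j\in\{1,2,3\}$. In $xG$ and in the three terms of $\nabla G$,
put in $L^2$ the factor which carries $x$ or $\nabla$:
\[
\|G\|_\Sigma\lesssim\sum_{j=1}^3\|\phi_j\|_\Sigma\prod_{l\neq j}[\phi_l]\,.
\]
Now $N(v)-N(w)$ is a sum of three such terms $G$, each with one factor
$v-w$ and two factors among $v,w$. Conclude by \eqref{eq:hardy} and
H\"older's inequality in time, since $1/p+2/q=1$.
\end{proof}

\begin{prop}\label{prop:stab}
For all $T,M>0$, there is $K=K(T,M)$ with the following property. Let
$I=[0,T]$, $\|\kappa\|_{L^p(I)}\leq M$, $\|w\|_{X(I)}\leq M$, and suppose that
\[
i\d_\theta w=\Ho w+\kappa N(w)+F\,,\qquad
\eta:=\|f-w(0)\|_\Sigma+\|F\|_{L^1(I;\Sigma)}\leq1/K\,.
\]
Then \eqref{eq:v} has a unique solution $v\in X(I)$, and
$\|v-w\|_{L^\infty(I;\Sigma)}\leq K\eta$.
\end{prop}

\begin{proof}
Cut $I$ into intervals $I_j=[\theta_j,\theta_{j+1}]$, $0\leq j<\ell$, with
$\|\kappa\|_{L^p(I_j)}\leq M\ell^{-1/p}$. On $I_j$, we seek $h=v-w$ as a
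fixed point of
\[
h\mapsto R(\theta-\theta_j)h_j-i\int_{\theta_j}^\theta R(\theta-\sigma)
\Big(\kappa\,\big(N(w+h)-N(w)\big)-F\Big)(\sigma)\,d\sigma\,,
\]
where $h_0=f-w(0)$, and $h_j$ is the final value of the previous step. By
\eqref{eq:lin} and Lemma~\ref{lem:N}, we can fix $\ell=\ell(T,M)$ so that
this map is $\frac12$-Lipschitz on the unit ball of $X(I_j)$. Set
$K=(4C_T)^\ell$. If $\|h_j\|_\Sigma\leq(4C_T)^j\eta$, the image of $0$ has
norm at most $\frac12(4C_T)^{j+1}\eta\leq\frac12$. So the map preserves the
unit ball, and its fixed point has norm at most $(4C_T)^{j+1}\eta$. Existence
and the estimate follow by induction on $j$. The same Lipschitz bound, on
short intervals, gives uniqueness.
\end{proof}

\begin{rema*}
The constant $K$ depends on $\kappa$ only through its norm, so $\kappa^\e$
is allowed to concentrate. In each case below, the proposition also
provides the existence of $u^\e$ on $[0,T]$ for small $\e$.
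\end{rema*}

\section{Negligible nonlinearity}\label{sec:small}

\begin{prop}\label{prop:small}
Let $f\in\Sigma$ and $\alpha>\max(1,\gamma)$. For every $T>0$, as $\e\to0$,
\[
\sup_{0\leq t\leq T}\|u^\e(t)-\U(t)f\|_{\e,t}=\O(\eta_\e)\,,\qquad
\eta_\e=\begin{cases}\e^{\alpha-1}\ln\frac1\e&\text{if }\gamma=1,\\
\e^{\alpha-\max(1,\gamma)}&\text{if }\gamma\neq1.\end{cases}
\]
\end{prop}

\begin{rema*}
The case $\gamma=1$ contains \cite[Proposition~3.1]{CMS}. There, the bound
for the terms in $J^\e$ and $H^\e$ is $\O(\e^{\alpha-1-\delta})$ for all
$\delta>0$, and the logarithmic bound is only suggested.
\end{rema*}

\begin{proof}
We have $\|\kappa^\e\|_{L^p([0,T])}=\O(\eta_\e)$. Indeed,
$\kappa^\e\leq\e^{\alpha-\gamma}$ if $\gamma\geq2$, while for $\gamma<2$,
\eqref{eq:measure} and \eqref{eq:theta} give
\[
\|\kappa^\e\|_{L^1([0,T])}\leq\e^{\alpha-1}\int_0^T
\frac{dt}{\max(|\cos t|,\e)^\gamma}=\O(\eta_\e)\,.
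\]
Apply Proposition~\ref{prop:stab} with $w(\theta)=R(\theta)f$. The source
$F=-\kappa^\e N(w)$ is $\O(\eta_\e)$ in $L^1([0,T];\Sigma)$, by
Lemma~\ref{lem:N}. By \eqref{eq:profile}, $\|a^\e(t)-f\|_\Sigma=\O(\eta_\e)$
uniformly on $[0,T]$, which is the claim.
\end{proof}

\section{Nonlinear phase and linear focus}\label{sec:phase}

Let $\gamma<\alpha=1$. The phase found in \cite{CMS} is
\[
g(t,x)=-\left(|x|^{-\gamma}\ast|f|^2\right)(x)
\int_0^t\frac{d\tau}{|\cos\tau|^\gamma}\,.
\]

\begin{prop}\label{prop:phase}
Let $f\in\Sigma$ and $\gamma<\alpha=1$. For every $T>0$,
\begin{equation}\label{eq:phase}
\sup_{0\leq t\leq T}\big\|u^\e(t)-\U(t)\big(fe^{ig(t)}\big)\big\|_{\e,t}
\Tend\e00\,.
\end{equation}
In particular:\\
$\bullet$ If $I\subset[0,\infty[$ is a compact interval containing no $t_k$,
\[
\sup_{t\in I}\big\|u^\e(t)-\V(t)\big(fe^{ig(t)}\big)\big\|_{\e,t}\Tend\e00\,.
\]
$\bullet$ At the first focus,
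\[
\left\|u^\e\left(\frac\pi2\right)-\frac{e^{-in\frac\pi4}}{\e^{n/2}}
\F\big(fe^{ig(\frac\pi2)}\big)\left(\frac\cdot\e\right)\right\|_{\e,\frac\pi2}
\Tend\e00\,.
\]
\end{prop}

\begin{proof}
The function $|x|^{-\gamma}\ast|f|^2$ and its gradient are bounded, by
\eqref{eq:hardy} for the exponents $\gamma$ and $\gamma+1<2$. So
$a(t):=fe^{ig(t)}$ is continuous with values in $\Sigma$. Since $|a|=|f|$,
it solves $i\d_ta=|\cos t|^{-\gamma}N(a)$, with $a(0)=f$.

Define $w$ by $w(\theta^\e(t))=R(\theta^\e(t))a(t)$. It is bounded in
$X([0,T])=C([0,T];\Sigma)$, uniformly in $\e$. By \eqref{eq:measure} and
\eqref{eq:theta}, $\|\kappa^\e\|_{L^1([0,T])}\leq\int_0^T|\cos t|^{-\gamma}dt
<\infty$. Written in the variable $t$, the norm of the source
$F=(i\d_\theta-\Ho)w-\kappa^\e N(w)$ is
\[
\|F\|_{L^1([0,T];\Sigma)}=\int_0^T\left\|
\frac{R(\theta^\e(t))N(a(t))}{|\cos t|^\gamma}
-\frac{N\big(R(\theta^\e(t))a(t)\big)}{\rho^\e(t)^\gamma}\right\|_\Sigma dt\,.
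\]
The integrand is $\lesssim|\cos t|^{-\gamma}$. For fixed $t$ with
$|t-k\pi|<\pi/2$, we have $\rho^\e(t)\to|\cos t|$ and
$\theta^\e(t)\to k\pi$. As $N$ is continuous on $\Sigma$ and commutes with
$R(k\pi)$, the integrand tends to $0$. So does the integral, by dominated
convergence. Proposition~\ref{prop:stab} and \eqref{eq:profile} give
$a^\e\to a$ in $C([0,T];\Sigma)$, that is, \eqref{eq:phase}. The other two
statements follow from \eqref{eq:wkb} and \eqref{eq:focus}.
\end{proof}

\section{Linear WKB r\'egime and nonlinear focus}\label{sec:scatt}

Let $\alpha=\gamma>1$. The limit involves the equation without trap,
\begin{equation}\label{eq:psi}
i\d_s\psi+\frac12\Delta\psi=N(\psi)\,.
\end{equation}
We call $\psi$ a \emph{scattering solution} if it solves \eqref{eq:psi} on
$\R$ and the limits $\psi_\pm=\lim_{s\to\pm\infty}{\tt U}(-s)\psi(s)$ exist
in $\Sigma$. It is determined by $\psi_-$ (Lemma~\ref{lem:S} below). The
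wave and scattering operators are $W_-:\psi_-\mapsto\psi(0)$ and
$S:\psi_-\mapsto\psi_+$.

\begin{prop}[\cite{GV,HT}]\label{prop:S}
If $4/3<\gamma<\min(4,n)$, then for every $\phi\in\Sigma$ there is a
scattering solution with $\psi_-=\phi$.
\end{prop}

Our convention that $\psi\in X(I)$ for compact $I$ is no restriction here.
By the standard local theory \cite[Chapter~4]{Caz}, it holds for every
solution of \eqref{eq:psi} in $C(\R;\Sigma)$.

\begin{prop}\label{prop:scatt}
Let $f\in\Sigma$, $1<\gamma=\alpha<\min(4,n)$ and $k\in\N$. Assume that
$\gamma>4/3$, or that $\|f\|_\Sigma$ is small enough in terms of
$n,\gamma,k$. Then $S^{k+1}\widehat f$ is well defined, and the following
holds.\\
$\bullet$ For every compact interval $I\subset\,]t_{k-1},t_k[$,
\[
\sup_{t\in I}\left\|u^\e(t)-\V(t)\left(\F\circ S^k\circ\F^{-1}\right)f
\right\|_{\e,t}\Tend\e00\,.
\]
$\bullet$ At the focus,
\[
\left\|u^\e(t_k)-\frac{e^{-in(2k+1)\frac\pi4}}{\e^{n/2}}
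\big(W_-S^k\widehat f\,\big)\left((-1)^k\frac\cdot\e\right)\right\|_{\e,t_k}
\Tend\e00\,.
\]
\end{prop}

Setting $\e=0$ in \eqref{eq:kappa} leads to
\begin{equation}\label{eq:limit}
i\d_\theta w=\Ho w+\kappa^0(\theta)N(w)\,,\qquad
\kappa^0(\theta)=|\sin\theta|^{\gamma-2}\,.
\end{equation}
Note that $\kappa^0\in L^p_{\rm loc}$: it is bounded if $\gamma\geq2$, and
locally integrable if $1<\gamma<2$. Between two consecutive multiples of
$\pi$, this equation is \eqref{eq:psi} in other coordinates.

\begin{lem}\label{lem:S}
Let $j\in\N$, and let $w$ and $\psi$ be related by
\begin{equation}\label{eq:wpsi}
R(-\theta)w(\theta)=\F^{-1}{\tt U}(-s)\psi(s)\,,\qquad s=-\cot\theta\,,
\quad j\pi<\theta<(j+1)\pi\,.
\end{equation}
Then $\psi$ is a scattering solution if and only if $w$ extends to a
solution of \eqref{eq:limit} on $[j\pi,(j+1)\pi]$. In that case, the values
of $R(-\theta)w(\theta)$ at $j\pi$, $t_j$ and $(j+1)\pi$ are
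$\F^{-1}\psi_-$, $\F^{-1}\psi(0)$ and $\F^{-1}\psi_+$, and $\psi$ is
determined by $\psi_-$.
\end{lem}

\begin{proof}
Use Lemma~\ref{lem:lens} with $\e=1$, $\omega=0$, $\Omega=1$ and
$\rho(s)=\sqrt{1+s^2}$. The new time is $\sigma=\arctan s$, and
$\rho=1/\cos\sigma$. Writing $\psi(s)=L(s)\varphi(\sigma)$, we have
${\tt U}(-s)\psi(s)=R(-\sigma)\varphi(\sigma)$, and \eqref{eq:psi} is
equivalent to
\[
i\d_\sigma\varphi=\Ho\varphi+(\cos\sigma)^{\gamma-2}N(\varphi)\,,
\qquad|\sigma|<\pi/2\,.
\]
Since $\F^{-1}=e^{-in\pi/4}R(-\pi/2)$, relation \eqref{eq:wpsi} reads
$w(t_j+\sigma)=e^{-in\pi/4}R(j\pi)\varphi(\sigma)$. As $R(j\pi)$ commutes
with $N$, $\psi$ solves \eqref{eq:psi} on $\R$ if and only if $w$ solves
\eqref{eq:limit} on the open interval. By \eqref{eq:wpsi}, $\psi_\pm$ exist
if and only if $w$ has limits in $\Sigma$ at the endpoints, and the three
values are as stated.

We check that $w$ then lies in $X([j\pi,(j+1)\pi])$. There is nothing to do
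if $\gamma<2$. If $\gamma\geq2$, let $B=1+\sup\|w\|_\Sigma$. For compact
subintervals $I$ of the open interval, \eqref{eq:lin} and
Lemma~\ref{lem:N} give
\[
\|w\|_{X(I)}\leq C_TB+C|I|^{1/p}\|w\|_{X(I)}^3\,.
\]
The left side depends continuously on $I$, and is less than $B$ when $I$ is
a point. It therefore stays below $2C_TB$ as long as $|I|$ is less than a
length independent of the position of $I$. We conclude by monotone
convergence.

In both cases $\kappa^0N(w)$ is integrable with values in $\Sigma$, so
Duhamel's formula holds up to the endpoints. The last assertion follows
from uniqueness in Proposition~\ref{prop:stab}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scatt}]
Let $T=(k+1)\pi$. By Lemma~\ref{lem:S} for $j=0,\dots,k$, the iterate
$S^{k+1}\widehat f$ is defined if and only if \eqref{eq:limit} has a solution
$w\in X([0,T])$ with $w(0)=f$. For $\gamma>4/3$, the first property holds
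by Proposition~\ref{prop:S}. For small $f$, the second one holds by
Proposition~\ref{prop:stab}, with $0$ as approximate solution. The function
$a(\theta):=R(-\theta)w(\theta)$ belongs to $C([0,T];\Sigma)$, and
\[
a(k\pi)=\F^{-1}S^k\widehat f\,,\qquad a(t_k)=\F^{-1}W_-S^k\widehat f\,.
\]

Now $w$ solves \eqref{eq:v} with $\kappa=\kappa^\e$, up to the source
$F=(\kappa^0-\kappa^\e)N(w)$. We have $\kappa^\e\to\kappa^0$ almost
everywhere and $0\leq\kappa^\e\leq\max(1,\kappa^0)$, so
$\kappa^\e\to\kappa^0$ in $L^p([0,T])$. Lemma~\ref{lem:N},
Proposition~\ref{prop:stab} and \eqref{eq:profile} give, for small $\e$,
\begin{equation}\label{eq:unif}
\sup_{0\leq t\leq T}\|a^\e(t)-a(\theta^\e(t))\|_\Sigma\lesssim
\|\kappa^\e-\kappa^0\|_{L^p([0,T])}\Tend\e00\,.
\end{equation}

Since $\theta^\e(t_k)=t_k$, the statement at the focus follows from
\eqref{eq:focus}. By \eqref{eq:theta}, $\theta^\e\to k\pi$ uniformly on $I$,
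so $a^\e\to\F^{-1}S^k\F f$ in $C(I;\Sigma)$. (If $k=0$, the interval $I$ may
contain negative times. For these, use the solution $\overline{u^\e(-t)}$,
whose datum $\overline f$ satisfies the same assumptions.) The reflection
$\F^2$ commutes with $S$, hence $\F^{-1}S^k\F=\F S^k\F^{-1}$, and
\eqref{eq:wkb} completes the proof.
\end{proof}

\begin{rema*}
Estimate \eqref{eq:unif} holds whenever $S^{k+1}\widehat f$ is defined; the
assumptions on $\gamma$ and $f$ serve only to ensure this. It is uniform
through the focuses, and gives a rate. For $1<\gamma<2$, we have
$|\kappa^\e-\kappa^0|\leq\min(|\sin\theta|^{\gamma-2},
\e^2|\sin\theta|^{\gamma-4})$, so the error in \eqref{eq:unif} is
$\O(\e^{\gamma-1})$. For $\gamma=2$ it vanishes. For $\gamma>2$ it is
$\O(\e^{\gamma-2})$, since $|\kappa^\e-\kappa^0|\leq\e^{\gamma-2}$.
\end{rema*}

\section{Discussion}\label{sec:disc}

\subsection{The profile at the focus}
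We compare our statements with the arXiv version of \cite{CMS}. Away from
the focuses they agree, with $(\cos\tau)^{n/2}$ read as $|\cos\tau|^{n/2}$.
At $t=\pi/2$, \cite[Proposition~4.1]{CMS} omits the constant $e^{-in\pi/4}$.
This constant is already present for the linear equation, by
\eqref{eq:focus} or by Mehler's formula.

In \cite[Proposition~5.2]{CMS}, the profile at $t_k$ is printed as
$e^{-ink\pi/2}(\F\circ S^k)f$, without the wave operator. For $k=0$ this is
$\widehat f$, which can be ruled out independently of our proof. For
$\alpha=\gamma$, equation \eqref{eq:u} conserves
\[
\|\e\nabla u^\e\|_{L^2}^2+\|xu^\e\|_{L^2}^2
+\e^\gamma\int\left(|x|^{-\gamma}\ast|u^\e|^2\right)|u^\e|^2\,dx\,.
\]
Suppose that $\e^{n/2}u^\e(\pi/2,\e\,\cdot)\to\Phi$ in $\Sigma$. Comparing
the times $0$ and $\pi/2$, and letting $\e\to0$, we get
\[
\|\nabla\widehat f\,\|_{L^2}^2=\|xf\|_{L^2}^2=\|\nabla\Phi\|_{L^2}^2
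+\int\left(|x|^{-\gamma}\ast|\Phi|^2\right)|\Phi|^2\,dx\,.
\]
So $\Phi=c\widehat f$ with $|c|=1$ forces $f=0$. The profile
$W_-\widehat f$ of Proposition~\ref{prop:scatt} agrees, up to a constant
phase, with the inner approximation used in the proof in \cite{CMS}, and
with the caustic profile found without a trap in \cite{CL}.

\subsection{The case $\alpha=\gamma=1$}
This case, which includes the critical Schr\"odinger--Poisson system, is
treated only formally in \cite{CMS}, and we claim nothing about it. The
reduction to \eqref{eq:v} is still exact, but
$\|\kappa^\e\|_{L^1([0,\pi])}$ grows like $\ln\frac1\e$, so the constant in
Proposition~\ref{prop:stab} is no longer uniform in $\e$.

\end{document}
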